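\documentclass[fleqn,11pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medskip}
\newcommand{\pf}{\noindent\underline{Proof.}\ }

\title{A short proof for the Milne problem from a Bose condensate with excitations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\noindent\bf Abstract.}\hspace{0.1in}
Arkeryd and Nouri showed that the linearized half-line problem for the excitations of a Bose condensate has exactly one solution with prescribed indata and energy flow, and that this solution tends exponentially to a hydrodynamic state. We give a short, self-contained proof, which also doubles the decay rate. A single integral shows that the collision operator, divided by the collision frequency, is a Hilbert--Schmidt perturbation of minus the identity. The decaying solutions are then written down by the spectral theorem, and fitted to the indata by the Fredholm alternative.

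\footnotetext[2]{Key words; Bose condensate, Milne problem, half-range problem, Hilbert--Schmidt operator.}

\section{Introduction.}

This paper gives a simpler proof of the main theorem of Arkeryd and Nouri \cite{AN}. That theorem describes the boundary layer of a gas of excitations interacting with a Bose condensate of constant density $n>0$. We recall the linearized problem, and refer to \cite{AN} for its physical derivation.

Fix a cut-off $\lambda>0$. Momenta $p=(p_x,p_y,p_z)$ are restricted to $|p|\geq\lambda$, also in all integrals. Functions of $p$ are real and depend only on $p_x$ and $p_r=(p_y^2+p_z^2)^{1/2}$, so that $dp=2\pi p_r\,dp_r\,dp_x$. Linearization at the Planckian $P(p)=(e^{|p|^2}-1)^{-1}$ leads to the operator
\begin{equation}\label{L}
Lf=\frac nP\int\delta_c\delta_3\Big[-(1+P_2+P_3)P_1f_1+(P_3-P_1)P_2f_2+(P_2-P_1)P_3f_3\Big]dp_1dp_2dp_3 .
\end{equation}
An index $i$ means evaluation at $p_i$, and
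\[\begin{aligned}
&\delta_c=\delta(p_{1x}-p_{2x}-p_{3x})\,\delta(|p_1|^2-|p_2|^2-|p_3|^2),\\
&\delta_3=\delta(p_1-p)-\delta(p_2-p)-\delta(p_3-p).
\end{aligned}\]
Set
\[
(f,g)=\int fg\,\frac{P}{1+P}\,dp,\qquad H=L^2_{(1+|p|)^3\frac{P}{1+P}},\qquad H'=L^2_{(1+|p|)^{-3}\frac{P}{1+P}},
\]
\[
D=\{f;\ f\in L^\infty(\R^+;H),\ p_x\partial_xf\in L^2_{loc}(\R^+;H')\}.
\]
Section 2 shows that the kernel $N$ of $L$ is spanned by $e_a=|p|^2(1+P)$ and $e_b=p_x(1+P)$. It also shows that, for the orthogonal decomposition
\begin{equation}\label{dec}
f=a\,e_a+b\,e_b+w,\qquad (w,e_a)=(w,e_b)=0,
\end{equation}
there is $\nu_0>0$ such that
\begin{equation}\label{gap}
-(Lf,f)\geq\nu_0\big((1+|p|)^3w,w\big),\qquad f\in H.
\end{equation}
With any such $\nu_0$, define
\[
\gamma=\int p_x^2|p|^2P(1+P)dp,\qquad c_1=\min\Big\{\frac{\nu_0}{2},\frac{\nu_0}{2c_2}\Big\},
\]
\[
c_2=\frac2\gamma\Big(\int p_x^4P(1+P)dp\int p_x^2|p|^4P(1+P)dp\Big)^{\frac12}.
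\]

\begin{theorem}\label{main}
Let $\mathcal E\in\R$, and let $f_0$ be given on $p_x>0$, with $f_0\in L^2_{(1+|p|)^3\frac{P}{1+P}}$. Exactly one $f\in D$ satisfies
\begin{align}
&p_x\partial_xf=Lf,\quad x>0,\label{eq}\\
&f(0,p)=f_0(p),\quad p_x>0,\label{bc}\\
&\int p_x|p|^2f(x,p)P(p)\,dp=\mathcal E,\quad x\in\R^+.\label{flow}
\end{align}
Decompose $f(x,\cdot)$ as in (\ref{dec}), and let $b_\infty=\mathcal E/\gamma$. There are $a_\infty\in\R$ and $c>0$ such that
\begin{equation}\label{decay}
\int(1+|p|)^3w^2(x,p)\frac{P}{1+P}dp+|a(x)-a_\infty|^2+|b(x)-b_\infty|^2\leq c\,e^{-4c_1x},\quad x\geq0 .
\end{equation}
\end{theorem}

\noindent{\bf Remarks.}\\
Theorem 1 of \cite{AN} has the bound $ce^{-2\eta x}$, $0<\eta<c_1$, which follows from (\ref{decay}). The proof below also gives $f\in C([0,\infty[\,;H)$.\\
In \cite{AN}, the letter $\nu_0$ denotes both the constant in a lower bound for the collision frequency and the constant in the spectral inequality (\ref{gap}); see (2.4) and (2.5) there. The proof in \cite{AN} uses the second role, and Theorem \ref{main} holds for every $\nu_0$ satisfying (\ref{gap}). A remark at the end of the paper shows that the first role alone would not be enough.

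\medskip
The proof in \cite{AN} adapts the energy method of \cite{BCN}; see also \cite{CGS}. It solves a regularized problem on a slab, passes to two weak limits, and estimates the differentiated equation to obtain pointwise decay. Another approach adds damping terms, solves the damped problem, and then removes the damping \cite{UYY,G,LLS,B}. The abstract theorem of Bernhoff \cite{B} is of this kind and names the present model as an application. It takes the spectral inequality as a hypothesis, and states the decay in an $L^2$ sense in $x$.

We follow instead the operator approach to equations $T\psi'=-A\psi$, due to Hangelbroek \cite{H}, Beals \cite{Be} and van der Mee \cite{M}, and developed in \cite{GMZ,GMP}. The splitting off of the kernel, the self-adjoint operator $S=A^{-1}T$, and the Fredholm argument for the operator $V$ of Section 3 all come from this theory. Its delicate point is the compactness of $I-V$. This is usually derived from a regularity condition ${\rm Ran}(I-A)\subset{\rm Ran}|T|^\alpha$ (see \cite{Ga} for nonregular operators). Alternatively one solves the problem in a larger space, which here has the weight $|p_x|$ in place of $(1+|p|)^3$, and which does not give $f\in D$.

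Two observations make the present proof short. First, in the variables $(p_x,|p|^2)$ a collision is the addition of two plane vectors, and one integral shows that $I-A$ is Hilbert--Schmidt. Second, this property bounds the outgoing values of all normalized decaying solutions by one function in $H$, so the compactness of $I-V$ is just dominated convergence. No approximate problem, damping or regularity condition is needed. The identities (\ref{q}) and (\ref{fluxid}) appear in \cite{AN} and are derived again here. No result of the papers above is used.

Section 2 establishes the properties of $L$, and Section 3 deduces Theorem \ref{main} from them.

\section{The linearized collision operator.}

Use the variables $z=(u,s)=(p_x,|p|^2)$. Then $dp=\pi\,dz$, and $z$ ranges over the open convex set
\[
\Omega=\{(u,s);\ s>u^2,\ s>\lambda^2\}.
\]
The collisions form the open set $G=\{(z_2,z_3)\in\Omega^2;\ z_1:=z_2+z_3\in\Omega\}$. On $G$, the relation $s_1=s_2+s_3$ gives $P_1(1+P_2+P_3)=P_2P_3$, and therefore
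\[
(1+P_2+P_3)P_1(1+P_1)=(P_3-P_1)P_2(1+P_2)=(P_2-P_1)P_3(1+P_3)=(1+P_1)P_2P_3 .
\]
Write $f=(1+P)\phi$ and $g=(1+P)\psi$. The bracket in (\ref{L}) equals $-(1+P_1)P_2P_3(\phi_1-\phi_2-\phi_3)$, so
\begin{equation}\label{q}
q(f,g):=-(Lf,g)=\int_G(\phi_1-\phi_2-\phi_3)(\psi_1-\psi_2-\psi_3)\,m\,dz_2dz_3,
\end{equation}
where $m(z_2,z_3)=n\pi^3(1+P_1)P_2P_3$ on $G$, and $m=0$ elsewhere. The three terms $\phi_i\psi_i$ in (\ref{q}) define the collision frequency $\nu$. Their sum is $(\nu f,g)=\int\phi\psi\,\sigma\,dz$, with
\begin{equation}\label{sigma}
\sigma(z)=\pi\nu P(1+P)=\int m(y,z-y)\,dy+2\int m(z,y)\,dy .
\end{equation}
The six mixed terms define an operator $B$ such that $L=-\nu(I-B)$. By the Cauchy--Schwarz inequality, all nine terms converge absolutely when $(\nu f,f)$ and $(\nu g,g)$ are finite, and $q(f,f)\leq3(\nu f,f)$.

We write $X\asymp Y$ when $X/Y$ lies between two positive constants. Because of the cut-off, $P(1+P)\asymp e^{-s}$ on $\Omega$ and $m\asymp e^{-s_1}$ on $G$.

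\begin{lemma}\label{cauchy}
If $\phi\in L^1_{loc}(\Omega)$ and $\phi(z_2+z_3)=\phi(z_2)+\phi(z_3)$ a.e.\ on $G$, then $\phi$ is a linear combination of $u$ and $s$.
\end{lemma}
\pf
Applying $\nabla_{z_2}-\nabla_{z_3}$ gives $\nabla\phi(z_2)=\nabla\phi(z_3)$ in the sense of distributions on $G$. For each $z_2\in\Omega$, the pair $(z_2,(0,2\lambda^2))$ lies in $G$, and so does a product neighbourhood of it. Averaging in $z_3$ against a test function shows that $\nabla\phi$ is constant near $z_2$. Since $\Omega$ is connected, $\phi$ is affine. The equation forces its constant term to vanish.
\cqfd

\begin{lemma}\label{HS}
It holds that $\nu\asymp(1+|p|)^3$, so that $H$ may be given the scalar product $\langle f,g\rangle=(\nu f,g)$, with norm $\|\cdot\|$. The operator $B$ is self-adjoint and Hilbert--Schmidt in $H$. Thus there are $k_p\in H$ with
\begin{equation}\label{kp}
Bf(p)=\langle k_p,f\rangle,\qquad (p\mapsto\|k_p\|)\in H .
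\end{equation}
\end{lemma}
\pf
By (\ref{sigma}), with $y=(u',s')$,
\begin{equation}\label{nu}
\nu(z)\asymp\big|\{y\in\Omega;\ z-y\in\Omega\}\big|+\int_{y\in\Omega,\ z+y\in\Omega}e^{-s'}dy .
\end{equation}
If $y\in\Omega$ and $uu'\leq0$, then $(u+u')^2<s+s'$, so $z+y\in\Omega$. Hence the last term lies between $\frac12\int_\Omega e^{-s'}dy$ and $\int_\Omega e^{-s'}dy$. The set in the first term is contained in $\{u'^2<s'<s\}$, which has area $\frac43s^{3/2}$. For $s\geq3\lambda^2$ it contains the rectangle $|u'-\frac u2|<\frac{\sqrt s}{10}$, $|s'-\frac s2|<\frac s{10}$, which has area $\frac1{25}s^{3/2}$. Indeed, there $y$ and $z-y$ both have first coordinate smaller than $0.6\sqrt s$ in modulus, and second coordinate larger than $0.4s$. This proves $\nu\asymp(1+|p|)^3$, and $\sigma\asymp s^{3/2}e^{-s}$.

The map $f\mapsto\phi$ is an isometry from $H$ onto $L^2(\sigma dz)$, and $B$ is self-adjoint since $q$ is symmetric. For $i\neq j$, the pair $(z_i,z_j)$ can be used as coordinates on $G$, with Jacobian one. So, up to sign, the term $\psi_i\phi_j$ of (\ref{q}) is given in $L^2(\sigma dz)$ by the kernel $m/(\sigma_i\sigma_j)$. Its squared Hilbert--Schmidt norm is $\int_Gm^2/(\sigma_i\sigma_j)\,dz_2dz_3$. By symmetry only two cases arise,
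\[
\frac{m^2}{\sigma_1\sigma_2}\asymp\frac{e^{-s_3}}{(s_1s_2)^{3/2}},\qquad
\frac{m^2}{\sigma_2\sigma_3}\asymp\frac{e^{-s_2-s_3}}{(s_2s_3)^{3/2}} .
\]
Both are at most $Cs_2^{-3}e^{-s_3}$. This is integrable on $\Omega^2$, because $dz$ becomes $2\sqrt s\,ds$ after integration in $u$.
\cqfd

\begin{lemma}\label{coercive}
The operator $L$ is bounded from $H$ to $H'$, and its kernel $N$ is spanned by $e_a$ and $e_b$. On every closed complement of $N$ in $H$, $q$ is a scalar product equivalent to $\langle\cdot,\cdot\rangle$. In particular (\ref{gap}) holds for some $\nu_0>0$.
\end{lemma}
\pf
The first sentence follows from Lemma \ref{HS}, (\ref{q}) and Lemma \ref{cauchy}. Since $q(f,f)=\langle(I-B)f,f\rangle\geq0$ with $B$ compact and self-adjoint, $q(f,f)\asymp{\rm dist}(f,N)^2$. On a closed complement of $N$, this distance is equivalent to $\|f\|$. For (\ref{gap}), take the complement defined by (\ref{dec}) and note that $q(f,f)=q(w,w)$.
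\cqfd

\section{The Milne problem.}

We construct the decaying solutions of (\ref{eq}), then fit them to the indata, and finally prove uniqueness.

Any solution of (\ref{eq}) in $L^\infty(\R^+;H)$ belongs to $D$, by Lemma \ref{coercive}. By Fubini's theorem, for almost every $p$ the function $f(\cdot,p)$ is absolutely continuous on each interval $[0,X]$. This defines the trace $f(0,p)$, which agrees with the limit in $H$ whenever that limit exists.

The flux form $[f,g]=(p_xf,g)$ is continuous on $H$, and the energy flow of $f$ is $[f,e_a]$. By parity in $p_x$, $[e_a,e_a]=[e_b,e_b]=0$, while $[e_a,e_b]=\gamma>0$. Hence
\[
Z=\{g\in H;\ [g,e_a]=[g,e_b]=0\}
\]
is a closed complement of $N$. More precisely, each $f\in H$ can be written as
\begin{equation}\label{split}
f=\frac{[f,e_b]}{\gamma}\,e_a+\frac{[f,e_a]}{\gamma}\,e_b+g,\qquad g\in Z,\qquad
[f,f]=\frac2\gamma[f,e_a][f,e_b]+[g,g].
\end{equation}

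\begin{lemma}\label{flux}
For $g\in Z$, $\ 2c_1|[g,g]|\leq q(g,g)$.
\end{lemma}
\pf
Let $w$ be the component of $g$ in (\ref{dec}). Since $w-g\in N$, the component of $w$ in $Z$ is $g$. So by (\ref{split}),
\begin{equation}\label{fluxid}
[g,g]=[w,w]-\frac2\gamma[w,e_a][w,e_b].
\end{equation}
By the Cauchy--Schwarz inequality, the last term is at most $c_2(w,w)$ in modulus. Therefore
\[
|[g,g]|\leq\big((|p_x|+c_2)w,w\big)\leq\max\{1,c_2\}\big((1+|p|)^3w,w\big),
\]
and (\ref{gap}) concludes the proof.
\cqfd

By Lemma \ref{coercive}, $(Z,q)$ is a Hilbert space. Define a self-adjoint operator $S$ on it by
\begin{equation}\label{S}
q(Sg,h)=[g,h],\qquad g,h\in Z.
\end{equation}
By Lemma \ref{flux}, its norm is at most $1/(2c_1)$. Both sides of (\ref{S}) vanish for $h\in N$, so (\ref{S}) holds for all $h\in H$. This means that
\begin{equation}\label{LS}
-LSg=p_xg,\qquad g\in Z.
\end{equation}
In particular $S$ is injective, and $Z=Z_+\oplus Z_-$, where $Z_+$ and $Z_-$ are the spectral subspaces of $S$ for $]0,\infty[$ and $]-\infty,0[$. By (\ref{S}), $\pm[g,g]\geq0$ on $Z_\pm$. The reflection $p_x\to-p_x$ preserves $Z$ and $q$ and changes the sign of $[\cdot,\cdot]$, so it exchanges $Z_+$ and $Z_-$.

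For $g\in Z_+$ and $x\geq0$, use the spectral theorem to define
\[
U(x)g=e^{-x/S}g\in Z_+ .
\]
As a function of $x$ with values in $H$, this is continuous for $x\geq0$ and $C^1$ for $x>0$, with $S\partial_xU(x)g=-U(x)g$. By (\ref{LS}), it solves (\ref{eq}). Since $e^{-x/t}\leq e^{-2c_1x}$ for $0<t\leq1/(2c_1)$,
\begin{equation}\label{U}
\|U(x)g\|\leq Ce^{-2c_1x}\|g\|,\qquad x\geq0 .
\end{equation}
Let $\chi_\pm$ be multiplication by the characteristic function of $\{\pm p_x>0\}$.

\begin{lemma}\label{compact}
The maps $\chi_-:Z_+\to H$ and $\chi_+:Z_-\to H$ are compact.
\end{lemma}
\pf
By reflection it suffices to treat the first map. Let $g\in Z_+$ and $f(x)=U(x)g$. For $p_x<0$ and $\rho=\nu(p)/|p_x|$, equation (\ref{eq}) reads
\[
\partial_x(e^{-\rho x}f)=-\rho e^{-\rho x}Bf .
\]
Integrate over $x>0$. There is no contribution from infinity, since $f(\cdot,p)\in L^2(\R^+)$ for almost every $p$ by (\ref{U}). With (\ref{kp}), this gives
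\[
g(p)=\int_0^\infty\rho e^{-\rho x}\langle k_p,U(x)g\rangle\,dx\qquad\text{for a.e.\ $p$ with $p_x<0$.}
\]
As $\int_0^\infty\rho e^{-\rho x}dx=1$, the right-hand side is a linear functional of $g$ of norm at most $C\|k_p\|$, with $C$ from (\ref{U}). So if $g_j\to0$ weakly in $Z_+$, then $\chi_-g_j\to0$ almost everywhere, and $|\chi_-g_j(p)|\leq C\|k_p\|\sup_j\|g_j\|$. By (\ref{kp}) and dominated convergence, $\chi_-g_j\to0$ in $H$.
\cqfd

\noindent{\bf Existence and decay.}
Split $H$ into the closed subspaces
\[
X_+=\R e_a\oplus Z_+,\qquad X_-=\R e_b\oplus Z_-,
\]
and write $h=h_++h_-$ accordingly. By (\ref{split}), $\pm[h_\pm,h_\pm]\geq0$. Define a bounded operator in $H$ by
\[
Vh=\chi_+h_++\chi_-h_- .
\]
Then $(I-V)h=\chi_-h_++\chi_+h_-$, so $I-V$ is compact by Lemma \ref{compact}. Moreover $V$ is injective. Indeed, if $Vh=0$, then $h_+$ vanishes for $p_x>0$, and
\[
0\leq[h_+,h_+]=-(|p_x|h_+,h_+).
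\]
Hence $h_+=0$, and in the same way $h_-=0$. By the Fredholm alternative, $V$ is invertible.

Let $b_\infty=\mathcal E/\gamma$, and solve $Vh=\chi_+(f_0-b_\infty e_b)$. Write $h_+=a_\infty e_a+g$ with $g\in Z_+$, and set
\begin{equation}\label{sol}
f(x)=a_\infty e_a+b_\infty e_b+U(x)g .
\end{equation}
This is a bounded and continuous $H$-valued solution of (\ref{eq}), so $f\in D$. For $p_x>0$ it satisfies $f(0)=h_++b_\infty e_b=f_0$. Its energy flow is $[f(x),e_a]=\gamma b_\infty=\mathcal E$. Finally, $a(x)-a_\infty$, $b(x)-b_\infty$ and $w(x)$ are the components of $U(x)g$ in (\ref{dec}). These components are bounded linear functions on $H$, so (\ref{decay}) follows from (\ref{U}).

\medskip
\noindent{\bf Uniqueness.}
Let $f\in D$ solve (\ref{eq})--(\ref{flow}) with $f_0=0$ and $\mathcal E=0$. By (\ref{split}), for almost every $x$,
\[
f(x)=\alpha(x)e_a+g(x),\qquad g(x)\in Z,\qquad W(x):=[f(x),f(x)]=[g(x),g(x)].
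\]
Integrate the identity $\partial_x(p_xf^2)=2fLf$, first in $x$ and then against $\frac{P}{1+P}dp$. This shows that $W$ is absolutely continuous on each $[0,X]$, and with Lemma \ref{flux} that
\[
W'=-2q(g,g)\leq-4c_1|W| .
\]
Also $W(0)\leq0$ by (\ref{bc}), so $W$ is nonpositive and nonincreasing. If $W(x_0)<0$, then $W'\leq4c_1W(x_0)$ for $x>x_0$, and $W\to-\infty$. This contradicts $f\in L^\infty(\R^+;H)$. Hence $W=0$, so $q(g,g)=0$ and $g=0$. Now (\ref{eq}) makes $\alpha$ constant, and (\ref{bc}) makes it zero. Theorem \ref{main} is proven.
\cqfd

\noindent{\bf Remark on the constant $\nu_0$.}
The following is not needed for the proof. It shows that for large $\lambda$, the decay estimate of \cite{AN} would be false with $\nu_*=\inf\nu/(1+|p|)^3$ in place of a constant satisfying (\ref{gap}).

Fix $n$ and let $\lambda\geq1$. The constants below, like those in (\ref{nu}), do not depend on $\lambda$. The estimates following (\ref{nu}) give $\nu_*\geq c\lambda^{-2}e^{-\lambda^2}$, and $c_2\asymp\lambda$. So $\nu_*$ would give $c_1\geq c\lambda^{-3}e^{-\lambda^2}$.

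Suppose that, for every solution, the left-hand side of (\ref{decay}) is $O(e^{-2\eta x})$. Applied to the solutions $U(x)g$, this confines the spectrum of $S$ on $Z_+$ to $[0,1/\eta]$. By reflection, $S$ has norm at most $1/\eta$, and so
\begin{equation}\label{test}
\eta^2[f,h]^2=\eta^2q(f,Sh)^2\leq q(f,f)\,q(h,h),\qquad f\in H,\ h\in Z .
\end{equation}
Take $f=(1+P)\phi$ with $\phi=\lfloor s/\lambda^2\rfloor$. Then $\phi_1-\phi_2-\phi_3\in\{0,1\}$, and it vanishes for $s_1<3\lambda^2$. Hence $q(f,f)\leq C\lambda^4e^{-3\lambda^2}$.

Take $h=(1+P)u(t-s)$ for $s<\lambda^2+1$ and $h=0$ elsewhere, where $t\in\,]\lambda^2,\lambda^2+1[$ is chosen so that $[h,e_a]=0$. By parity $h\in Z$, and
\[
t[f,h]=[tf-e_a,h]=(h,h)\geq c\lambda^3e^{-\lambda^2}.
\]
The first term of (\ref{nu}) vanishes on the support of $h$, so $q(h,h)\leq3(\nu h,h)\leq C\lambda e^{-\lambda^2}(h,h)$. Then (\ref{test}) gives $\eta\leq C\lambda^3e^{-3\lambda^2/2}$, which is $o(\lambda^{-3}e^{-\lambda^2})$ as $\lambda\to\infty$.

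\begin{thebibliography}{99}

\bibitem{AN} L. Arkeryd, A. Nouri, {\it A linearized kinetic problem on the half-line with collision operator from a Bose condensate with excitations}, arXiv:1303.3825. Published as {\it A Milne problem from a Bose condensate with excitations}, Kinet. Relat. Models 6 671-686 (2013). Equation numbers refer to the arXiv version.

\bibitem{BCN} C. Bardos, R. E. Caflisch, B. Nicolaenko, {\it The Milne and Kramers problems for the Boltzmann equation of a hard sphere gas}, Commun. Pure Appl. Math. 39 323-352 (1986).

\bibitem{Be} R. Beals, {\it On an abstract treatment of some forward-backward problems of transport and scattering}, J. Funct. Anal. 34 1-20 (1979).

\bibitem{B} N. Bernhoff, {\it Linear half-space problems in kinetic theory: abstract formulation and regime transitions}, arXiv:2201.03459 (2022).

\bibitem{CGS} F. Coron, F. Golse, C. Sulem, {\it A classification of well-posed kinetic layer problems}, Commun. Pure Appl. Math. 41 409-435 (1988).

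\bibitem{Ga} A. H. Ganchev, {\it Boundary value and Wiener-Hopf problems for abstract kinetic equations with nonregular collision operators}, Ph.D. thesis, Virginia Polytechnic Institute and State University (1986).

\bibitem{G} F. Golse, {\it Analysis of the boundary layer equation in the kinetic theory of gases}, Bull. Inst. Math. Acad. Sin. (N.S.) 3 211-242 (2008).

\bibitem{GMP} W. Greenberg, C. van der Mee, V. Protopopescu, Boundary Value Problems in Abstract Kinetic Theory, Birkh\"auser, Basel 1987.

\bibitem{GMZ} W. Greenberg, C. V. M. van der Mee, P. F. Zweifel, {\it Generalized kinetic equations}, Integral Equations Operator Theory 7 60-95 (1984).

\bibitem{H} R. J. Hangelbroek, {\it Linear analysis and solution of neutron transport problems}, Transport Theory Statist. Phys. 5 1-85 (1976).

\bibitem{LLS} Q. Li, J. Lu, W. Sun, {\it A convergent method for linear half-space kinetic equations}, arXiv:1408.6630 (2014).

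\bibitem{M} C. V. M. van der Mee, Semigroup and Factorization Methods in Transport Theory, Mathematical Centre Tracts 146, Amsterdam 1981.

\bibitem{UYY} S. Ukai, T. Yang, S.-H. Yu, {\it Nonlinear boundary layers of the Boltzmann equation: I. Existence}, Commun. Math. Phys. 236 373-393 (2003).

\end{thebibliography}
\end{document}
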